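\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\setlist{topsep=3pt, itemsep=1pt}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\size}{\mathrm{size}}

\title{Approximating Minimum Congestion in Large Clos Networks Using Iterative Rounding and Aggregate Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the routing of unsplittable flows in a three-stage Clos network with $N$ middle switches. Ferreira, Atre, Sherry, Dinitz and Sobrinho showed that both the worst-case congestion and the best polynomial time approximation ratio lie between $3/2$ and $9/5$.

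We improve the upper bound to $5/3+\epsilon$ for all sufficiently large $N$. If in addition no two switches exchange more than a small constant fraction of their capacity, we obtain $3/2+\epsilon$. This is tight, as the lower bound and the hardness of $3/2$ hold even with at most one flow between any two switches. So for spread traffic in large networks both questions have the answer $3/2$. For arbitrary traffic the gap between $3/2$ and $5/3$ remains.

Our algorithm builds on an idea from Li's algorithm for weighted completion time. We mark the large flows, and allow at most one marked flow on each link. A small flow may be badly correlated with the marked flows at its other end. We control this correlation only in aggregate, over a whole group of small flows. We achieve this by shifting along paths of marked flows, an operation that matters only at the two ends of the path.
\end{abstract}

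\section{Introduction}

Routing in Clos networks \cite{Clos53} is a basic problem in switching theory and in the design of data centers. Each flow goes from an input switch to an output switch through one of $N$ middle switches, and may not be split. We describe the problem as edge coloring. We are given an integer $N$ and a bipartite multi-graph $G=(V,E)$ with a weight $w_e>0$ on every edge. Vertices are input and output switches, edges are flows, and colors are middle switches. Let $E(v)$ be the set of edges incident to $v$, and let $w(F)=\sum_{e\in F}w_e$. Given a coloring of $E$ with $N$ colors, the \emph{load} $\ell(v,k)$ is the weight of the edges of color $k$ in $E(v)$. The goal is to minimize the \emph{congestion}
\[
\max_{v\in V,\ k\in[N]}\ \ell(v,k).
\]

In the standard model, each input or output switch is attached to $N$ servers, and each server sends or receives at most one unit. Accordingly, we call an instance \emph{admissible} if every $E(v)$ comes with a partition into $N$ (possibly empty) \emph{bins} of weight at most $1$. If flows could be split, an admissible instance would have congestion at most $1$. Ferreira et al.\ \cite{FASDS25} asked two questions. How large can the minimum congestion of an admissible instance be? How well can the minimum congestion be approximated?

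The algorithm of Melen and Turner \cite{MT89}, which is based on K\H{o}nig's edge coloring theorem, gives an upper bound of $2$ for both questions. So does the sorted greedy algorithm. Ferreira et al.\ combined the two algorithms to obtain $9/5$, the best bound we are aware of. They also gave admissible instances with minimum congestion $3/2$, and proved that any approximation ratio below $3/2$ is NP-hard to achieve.

\subsection{Our Results}

We improve the bound of $9/5$ in large networks. Our first result matches the lower bound when the traffic is spread over many pairs of switches.

\begin{theorem}\label{thm:spread}
For every $\epsilon>0$ there are $\gamma>0$ and $N_0$ with the following property. Consider an admissible instance with $N\ge N_0$ in which, between any two vertices, the edges of weight at most $1/2$ have total weight at most $\gamma N$. Then there is a coloring of congestion at most $3/2+\epsilon$.
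\end{theorem}

Our second result makes no assumption on the traffic.

\begin{theorem}\label{thm:general}
For every $\epsilon>0$ there is an $N_0$ such that every admissible instance with $N\ge N_0$ has a coloring of congestion at most $5/3+\epsilon$.
\end{theorem}

For fixed $\epsilon$, both colorings are found in expected polynomial time, and this yields approximation algorithms.

\begin{corollary}\label{coro:approx}
For every $\epsilon>0$ there are $\gamma>0$ and $N_0$ such that minimum congestion has a randomized $(5/3+\epsilon)$-approximation algorithm on instances with $N\ge N_0$. The ratio is $3/2+\epsilon$ if, in addition, any two vertices are joined by at most $\gamma N$ edges.
\end{corollary}

The lower bounds of \cite{FASDS25} hold for simple graphs and every $N\geq 3$ (Lemma~\ref{lemma:hard}). Hence the constant $3/2$ is optimal in both Theorem~\ref{thm:spread} and Corollary~\ref{coro:approx}, and the two questions are settled asymptotically for spread traffic.

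Our results have two limitations. We do not determine the right constant for arbitrary traffic. Also, our $N_0$ is very large, and we give no improvement for small $N$.

\subsection{Overview of Our Algorithm and Analysis}

We first discuss Theorem~\ref{thm:spread}. Call an edge \emph{big} if its weight exceeds $1/2$. A vertex has at most $N$ big edges, so K\H{o}nig's theorem gives them distinct colors at every vertex. View each color at a vertex as two slots, of capacities $1$ and $1/2$. A vertex in isolation is easy to handle. Its big edges and its bins without big edges go to the first slots, and the other contents of its bins go to the second slots. The difficulty is that the two ends of an edge must agree on its color.

A careless coloring of the big edges can make this impossible. Take a $\frac{3N}2$-regular bipartite graph with weights $1/3$, and attach $N/2$ pendant edges of weight $1$ to each vertex. Give the pendant edges the first $N/2$ colors on the left and the last $N/2$ colors on the right. Below congestion $5/3$, the edges of weight $1/3$ in any one color now form a matching, and $N$ matchings are too few. We would therefore like the big edges to occupy independent sets of colors at different vertices. This is too much to ask: a vertex may have $N$ big edges, and such vertices impose rigid constraints on the others.

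We get around this using the idea behind Li's algorithm for unrelated machine weighted completion time \cite{Li25}. Li marks a group of edges at each machine, and selects at most one of them. He gives up pairwise non-positive correlation, and controls only the correlation between an edge and a marked group as a whole. His rounding shifts values along paths of marked edges without changing the marked volume at the inner machines.

In our setting the big edges are marked. We partition the unmarked edges at a vertex into \emph{groups} by weight. For each group, we ask only that the room offered at the far ends of its edges, \emph{summed over the group}, is evenly distributed over the colors. To enforce this, we exchange two colors along paths of marked edges. An inner vertex of such a path uses both colors before and after the exchange. So however long the path is, it changes the available room at only two vertices. Choosing which paths to shift is then a discrepancy problem with small entries, and it can be solved with an error that does not depend on the size of the graph.

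We process the colors in batches of constant size. In each batch, we shift paths until the aggregate condition holds. Then we round a fractional assignment of the unmarked edges to small sets of colors, and apply K\H{o}nig's theorem inside each set. This colors all marked edges, and leaves only a small weight uncolored at each vertex. To finish without extra colors, we keep a few colors in reserve. We pay for the reserve by deferring some edges that fit in almost every color at one of their ends.

For Theorem~\ref{thm:general}, the slots have capacities $1$ and $2/3$. We merge parallel edges into marked bundles, so that the remaining unmarked edges are spread. Bundling wastes room, and some edges must be deferred. However, each deferred edge has an end where nearly all slots hold weight more than $4/9$. This is enough for the greedy algorithm to insert it.

\subsection{Other Related Work}

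A dual question keeps the loads at most $1$ and asks how many colors are needed. Chung and Ross \cite{CR91} conjectured that $2N-1$ suffice. Upper bounds were given by Correa and Goemans \cite{CG07}, Feige and Singh \cite{FS08}, and Khan and Singh \cite{KS15}. Recently, Gajjala and Khan \cite{GK26} studied asymptotically optimal colorings in terms of the local bin packing number. Bounds of this kind do not directly give congestion below $2$, since merging even one extra color into the others can double a load.

Besides the idea from \cite{Li25}, we use several known techniques. Following K\H{o}nig's theorem with a greedy phase, analyzed at a saturated endpoint, is due to \cite{FS08} and is the basis of \cite{FASDS25}. Sannyasi \cite{San20} bundled parallel edges by weight class. Rounding weights and counting patterns goes back to Hochbaum and Shmoys \cite{HS87}. Our paths are the classical Kempe chains. Coloring a little at a time while keeping the remainder regular is the nibble method; see \cite{PS89}.

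\medskip
\noindent{\bf Organization}\ \ Section~\ref{sec:alg} presents the iterative rounding procedure. Section~\ref{sec:load} uses it to bound the loads of a coloring of all but the deferred edges. Section~\ref{sec:ratio} chooses and inserts the deferred edges, proving our results. Open problems appear in Section~\ref{sec:discuss}.

\section{Iterative Rounding with Marked and Unmarked Edges}\label{sec:alg}

In this section every vertex has its own plan for packing its edges. We show that all these plans can be realized together, up to a small error.

\begin{definition}
A \emph{packed graph} is a bipartite multi-graph in which every edge has a weight in $(0,1]$ and is either \emph{marked} or \emph{unmarked}. At every vertex, the incident edges are partitioned into \emph{packs} of weight at most $1$. A marked edge is alone in its pack at both of its ends.
\end{definition}

\begin{theorem}\label{thm:packs}
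For every $\delta\in(0,1)$ there are $\gamma_0>0$ and integers $T,n_0$ such that the following holds for every multiple $n\ge n_0$ of $T$. Consider a packed graph in which
\begin{itemize}
\item every vertex has at most $n$ packs, and at most $(1-\delta)n$ packs if it has an unmarked edge;
\item the unmarked edges between any two vertices have total weight at most $\gamma_0n$.
\end{itemize}
Then in expected polynomial time we can find a partial coloring with $n$ colors such that, at every vertex $x$:
\begin{enumerate}[label=(\alph*)]
\item every marked edge is colored, and no other edge at $x$ has its color;
\item the uncolored edges have total weight at most $\delta n$;
\item every load is at most $\delta$ plus the weight of the heaviest pack at $x$;
\item for every $t\ge0$, we have $\sum_{k}(\ell(x,k)-t-\delta)^+\le\sum_{B}(w(B)-t)^++\delta n$, where $B$ ranges over the packs at $x$.
\end{enumerate}
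\end{theorem}

\subsection{Helper Lemmas}

K\H{o}nig's theorem says that a bipartite multi-graph of maximum degree at most $\kappa$ has a proper edge coloring with $\kappa$ colors, which can be found in polynomial time. The following consequence is standard \cite{MT89}.

\begin{lemma}\label{lemma:konig}
Suppose the edges at each vertex of a weighted bipartite multi-graph are partitioned into lists. For any $\kappa\ge1$ we can color the edges with $\kappa$ colors so that every color receives, from every list $L$, at most $\lceil|L|/\kappa\rceil$ edges, of total weight at most $\max_{e\in L}w_e+w(L)/\kappa$.
\end{lemma}
\begin{proof}
Sort each list by non-increasing weight and cut it into runs of $\kappa$ consecutive edges; the last run may be shorter. Make each run a separate vertex and apply K\H{o}nig's theorem. A color receives at most one edge from each run. An edge outside the first run weighs at most the average of the preceding run.
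\end{proof}

The next lemma is the rounding argument of Beck and Fiala \cite{BF81}.

\begin{lemma}\label{lemma:BF}
Let the coordinates of a non-negative vector $z$ be partitioned into sets, each with sum at most $1$. Let $A$ be a non-negative matrix with column sums at most $2$. We can find a $0/1$ vector $\hat z$, supported on the support of $z$, that has at most one $1$ in each set and satisfies $\|A\hat z-Az\|_\infty\le4$.
\end{lemma}
\begin{proof}
Add a slack variable with a zero column to each set, so that every set sums to $1$. Let $I\neq\emptyset$ be the set of currently fractional variables. At most $|I|/2$ sets meet $I$. Call a row active if its entries in $I$ sum to more than $4$. Fewer than $|I|/2$ rows are active. So some non-zero direction supported on $I$ preserves all set sums and all active rows. Move in this direction until another variable becomes integral, and repeat. A row keeps its value while it is active, and changes by at most $4$ afterwards.
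\end{proof}

Finally, we use a discrepancy bound of Harvey.

\begin{theorem}[\cite{Har15}]\label{thm:harvey}
Let $R\ge4$. Let $A$ be a matrix with entries in $[-1,1]$ whose rows and columns all have $\ell_1$-norm at most $R$. Then there is a vector $\xi$ with entries $\pm1$ such that $\|A\xi\|_\infty=O(\sqrt{R\log R})$.
\end{theorem}

Harvey's proof applies the local lemma to independent signs, with polynomially many explicit events whose local lemma weights are below $1/2$. So the algorithm of Moser and Tardos \cite{MT10} finds $\xi$ in expected polynomial time.

\subsection{Partition of Edges into Classes and Construction of Cells}

We define the following constants, which depend only on $\delta$:
\begin{gather*}
\tau=\frac1{\lceil3/\delta\rceil},\qquad J=\frac1{\tau^2},\qquad Q=\Big(\frac1\tau+1\Big)^J,\qquad \sigma=\frac{\delta}{4J},\qquad \zeta=\frac{\delta\tau}4,\qquad \eta=\frac{\sigma\zeta^2}8,\\
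\kappa=\Big\lceil\frac{32}{\sigma\zeta}\Big\rceil,\qquad T=\Big\lceil\frac{4((Q+J)\kappa+1)}{\delta}\Big\rceil,\qquad \beta=\binom T\kappa .
\end{gather*}
We choose $\gamma_0$ in Lemma~\ref{lemma:balance}. Let $M=n/T$, and let $n_0$ be large enough that $\zeta M\ge\beta$.

Let $s_j=\tau+j\tau^2$. An unmarked edge $e$ is in \emph{class} $0$ if $w_e\le\tau$, and in class $j\ge1$ if $w_e\in(s_{j-1},s_j]$. There are at most $J$ classes. The \emph{volume} of $e$ is $a_e=\min\{1,w_e/\tau\}$, so $w_e\le a_e\le w_e/\tau$. We write $a(F)=\sum_{e\in F}a_e$. The \emph{group} $g=(x,j)$ is the set of class-$j$ edges at $x$; we only consider non-empty groups. The groups at a vertex have total volume at most $n/\tau$.

The \emph{pattern} of a pack $B$ of unmarked edges is the vector $P$ in which $P(j)$ is the volume of the class-$j$ edges of $B$, rounded up to an integer. We have $P(j)\le1/\tau$, so there are at most $Q$ patterns. Define $\size(P)=\sum_jP(j)s_j$. The pack has at most $1/\tau$ edges outside class $0$, and each of them is rounded up by at most $\tau^2$. Class $0$ is rounded up by at most $\tau$ in total. Therefore
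\begin{equation}\label{eq:size}
\size(P)\le w(B)+2\tau .
\end{equation}

We partition the colors into $M$ \emph{batches} of $T$ colors. Using Lemma~\ref{lemma:konig}, we distribute the marked edges over the batches so that a vertex $x$ with $d_x$ marked edges has at most $\lceil d_x/M\rceil\le T$ of them in each batch.

Each vertex $x$ creates the same collection of \emph{cells} in every batch. A cell carries a pattern, and will occupy $\kappa$ colors.
\begin{itemize}
\item For each $P$ that is the pattern of $\nu_P\geq 1$ packs at $x$, there are $\lceil\nu_P/(M\kappa)\rceil$ \emph{regular} cells with pattern $P$.
\item For each group $(x,j)$, there are $\lceil\sigma T/\kappa\rceil$ \emph{spare} cells, whose pattern is the $j$-th unit vector.
\end{itemize}
For $g=(x,j)$, let $C_g$ be $\kappa$ times the sum of $P(j)$ over the cells of $x$ in one batch.

\begin{claim}\label{claim:cells}
In every batch, the colors not taken by marked edges at $x$ suffice to give $\kappa$ separate colors to each cell of $x$. Moreover, $a(g)/M+\sigma T\le C_g\le T/\tau$ for every group $g$.
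\end{claim}
\begin{proof}
Suppose $x$ has $p\geq 1$ packs of unmarked edges. Its cells need at most
\[
\frac pM+Q\kappa+J(\sigma T+\kappa)\le\frac pM+\frac{\delta T}2-1
\]
colors. Since $d_x+p\le(1-\delta)n$, at least $T-d_x/M-1\ge p/M+\delta T-1$ colors are available. The regular cells contribute at least $\sum_P\nu_PP(j)/M\ge a(g)/M$ to $C_g$, and the spare cells contribute at least $\sigma T$. The upper bound holds because $P(j)\le1/\tau$.
\end{proof}

\subsection{Shifting along Marked Paths}

In this subsection we fix a batch. A \emph{block} is a set of $\kappa$ of its colors; there are $\beta$ blocks.

\begin{definition}
A \emph{layout} consists of a proper coloring of the marked edges of the batch with its $T$ colors, and an assignment of a block to every cell. At each vertex, the blocks of the cells must be pairwise disjoint and must avoid the colors of the marked edges at that vertex.
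\end{definition}

A layout exists by K\H{o}nig's theorem and Claim~\ref{claim:cells}. Given a layout, let $P_{x,S}$ be the pattern of the cell of $x$ with block $S$, or the zero vector if there is no such cell. For $g=(x,j)$ define
\[
\mu_g(S)=\frac{\kappa P_{x,S}(j)}{C_g}.
\]
Then $\mu_g$ is a probability distribution on blocks, describing where $x$ offers room to class $j$. For an edge $e=xy$ in $g=(x,j)$, let $\bar g(e)=(y,j)$ be the group of $e$ at its far end.

An individual distribution $\mu_{\bar g(e)}$ is far from uniform, and may be disjoint from $\mu_g$. The key lemma says that the sum over a group can be made nearly uniform.

\begin{lemma}\label{lemma:balance}
If $\gamma_0$ is small enough, then for every set $U$ of unmarked edges we can find a layout such that, for every group $g$ and block $S$,
\begin{equation}\label{eq:balance}
\Big|\,\beta\sum_{e\in g\cap U}a_e\,\mu_{\bar g(e)}(S)-a(g\cap U)\Big|\le\eta n .
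\end{equation}
\end{lemma}
\begin{proof}
Start from any layout. Write $A_g(S)=\sum_{e\in g\cap U}a_e\mu_{\bar g(e)}(S)$, so that $\sum_SA_g(S)=a(g\cap U)$.

We first describe one step. Let $\pi$ be the transposition of two colors of the batch. Consider the graph formed by all vertices and the marked edges of these two colors. Its components are cycles and paths, where a path may be a single vertex. To \emph{shift} a component $K$, we apply $\pi$ to the colors of its edges and to the blocks of all cells at its vertices. Shifting any set of components gives a layout.

Shifting $K$ replaces $\mu_{(y,j)}(S)$ by $\mu_{(y,j)}(\pi S)$ for all $y\in K$. If $y$ has degree $2$ in $K$, then no cell of $y$ uses either color, and nothing changes. So at most two vertices of $K$ are affected; we call them its \emph{ends}.

Let $\xi_K=-1$ if we shift $K$, and $\xi_K=1$ otherwise. The new value of $A_g(S)$ is
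\[
\frac{A_g(S)+A_g(\pi S)}2+\sum_K\xi_KZ_{(g,S),K},
\qquad\text{where}\qquad
Z_{(g,S),K}=\frac12\sum_ea_e\big(\mu_{\bar g(e)}(S)-\mu_{\bar g(e)}(\pi S)\big)
\]
and the last sum is over the edges $e\in g\cap U$ whose far end is an end of $K$. The matrix $Z$ has the following properties.
\begin{itemize}
\item Each entry is at most $\gamma_0n/\tau$ in absolute value. Indeed, the unmarked edges between one vertex and the ends of $K$ have volume at most $2\gamma_0n/\tau$.
\item Each row has $\ell_1$-norm at most $a(g)/2\le n/(2\tau)$.
\item Each column has $\ell_1$-norm at most $2n/\tau$. Indeed, an edge $e$ at an end of $K$ contributes at most $a_e$ in total to the rows of its group at the opposite vertex.
\end{itemize}
Apply Theorem~\ref{thm:harvey} to $\frac{\tau}{\gamma_0n}Z$ with $R=2/\gamma_0$. We obtain a set of shifts after which every $A_g(S)$ is within
\[
\Delta=O\big(\sqrt{\gamma_0\log(1/\gamma_0)}\big)\cdot n/\tau
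\]
of the previous value of $(A_g(S)+A_g(\pi S))/2$.

Now we iterate. Let $W_\pi$ be the $\beta\times\beta$ doubly stochastic matrix that averages coordinates $S$ and $\pi S$. Go through all $\binom T2$ transpositions $\kappa$ times, and let $W$ be the product of the corresponding matrices. Any block can be turned into any other by at most $\kappa$ transpositions, and every $W_\pi$ has a positive diagonal. So all entries of $W$ are positive, and the powers of $W$ converge to the matrix with all entries $1/\beta$. Hence there is a sequence of $s$ transpositions, depending only on $\delta$, whose product matrix $W^*$ has all entries within $\eta\tau/(2\beta)$ of $1/\beta$.

Perform the step above for each transposition in this sequence. Averaging does not increase the $\ell_\infty$-norm. So the final vector $A_g$ is within $s\Delta$ of $W^*$ applied to the initial one, in every coordinate. As $a(g\cap U)\le n/\tau$, the left side of \eqref{eq:balance} is at most $\eta n/2+\beta s\Delta$. This is at most $\eta n$ when $\gamma_0$ is small enough in terms of $\delta$.
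\end{proof}

\subsection{Iterative Rounding}

Algorithm~\ref{alg:iter} gives the procedure. It maintains the set $U$ of uncolored unmarked edges and the number $m$ of unused batches.

\begin{algorithm}[h]
\caption{Iterative Rounding for a Packed Graph}\label{alg:iter}
\begin{algorithmic}[1]
\State $U\gets$ the set of unmarked edges, $m\gets M$
\While{$m\ge\zeta M+1$}
\State take an unused batch, and find a layout for it by Lemma~\ref{lemma:balance}; this colors its marked edges
\State for every block $S$ and every $e\in U$, with groups $g$ and $g'$, let $z_e(S)\gets\frac\beta m\,\mu_g(S)\mu_{g'}(S)$
\State round $z$ to $\hat z$ by Lemma~\ref{lemma:BF}, with one set per edge and one row $\sum_{e\in g\cap U}a_ez_e(S)$ per pair $(g,S)$\label{step:round}
\State for every block $S$, color $\{e:\hat z_e(S)=1\}$ with the colors of $S$ by Lemma~\ref{lemma:konig}, with one list per group\label{step:color}
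\State remove the newly colored edges from $U$, and let $m\gets m-1$
\EndWhile
\State color the marked edges of each unused batch by K\H{o}nig's theorem
\end{algorithmic}
\end{algorithm}

Lemma~\ref{lemma:BF} applies in Step~\ref{step:round}. We have $\sum_Sz_e(S)\le\beta/m\le1$, and each variable appears in two rows with coefficient $a_e\le1$.

For a group $g$, let $r_g=a(g\cap U)/m$ be its remaining volume per batch. In any iteration, $\eta n/m\le\eta T/\zeta=\sigma\zeta T/8$. So \eqref{eq:balance} gives
\begin{equation}\label{eq:frac}
\mu_g(S)\Big(r_g-\frac{\sigma\zeta T}8\Big)\le\sum_{e\in g\cap U}a_ez_e(S)\le\mu_g(S)\Big(r_g+\frac{\sigma\zeta T}8\Big).
\end{equation}

\begin{claim}\label{claim:rate}
Before and after every iteration, $r_g\le a(g)/M+\sigma T/4$ for every group $g$.
\end{claim}
\begin{proof}
Initially $r_g=a(g)/M$. Consider one iteration, and sum \eqref{eq:frac} over the at most $T/\kappa$ blocks with $\mu_g(S)>0$. Rounding loses at most $4$ in each of them. So the volume colored in $g$ is at least
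\[
r_g-\frac{\sigma\zeta T}8-\frac{4T}\kappa\ge r_g-\frac{\sigma\zeta T}4 .
\]
Hence $r_g$ increases by at most $\frac{\sigma\zeta T}{4(m-1)}\le\frac{\sigma T}{4M}$. There are at most $M$ iterations.
\end{proof}

\begin{lemma}\label{lemma:cell-load}
In Step~\ref{step:color}, an edge at $x$ is colored from $S$ only if $S$ is the block of a cell of $x$. For such a block, $\ell(x,k)\le\size(P_{x,S})+\tau$ for every $k\in S$.
\end{lemma}
\begin{proof}
Let $g=(x,j)$ and $P=P_{x,S}$. If $P(j)=0$, then $z_e(S)=0$ for all $e\in g\cap U$, and the same holds after rounding. This proves the first statement.

Suppose $P(j)\ge1$. By \eqref{eq:frac} and Claims~\ref{claim:cells} and~\ref{claim:rate},
\[
\sum_{e\in g\cap U}a_ez_e(S)\le\kappa P(j)\cdot\frac{C_g-\sigma T/2}{C_g}\le\kappa P(j)\Big(1-\frac{\sigma\tau}2\Big)\le\kappa P(j)-4 .
\]
So after rounding, $S$ receives volume at most $\kappa P(j)$ from $g$. By Lemma~\ref{lemma:konig}, each color of $S$ then receives at most $P(j)$ edges of class $j\ge1$. It receives weight at most $\tau+\tau P(0)$ from class $0$. No other edge at $x$ has a color in $S$, by the definition of a layout.
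\end{proof}

\subsection{Algorithm~\ref{alg:iter} Satisfies Theorem~\ref{thm:packs}}

\begin{proof}[Proof of Theorem~\ref{thm:packs}]
Property (a) follows from the definition of a layout and Lemma~\ref{lemma:cell-load}.

At termination, $m<\zeta M+1\le2\zeta M$. By Claim~\ref{claim:rate}, $a(g\cap U)\le2\zeta a(g)+\zeta\sigma n/2$. Summing over the groups at $x$, the uncolored weight is at most $2\zeta n/\tau+\zeta\delta n/8\le\delta n$. This proves (b).

Consider a color in a regular cell with pattern $P$. By Lemma~\ref{lemma:cell-load} and \eqref{eq:size}, its load is at most $w(B)+3\tau\le w(B)+\delta$, for every pack $B$ at $x$ with pattern $P$. A color in a spare cell of class $j$ has load at most $s_j+\tau\le w_e+2\tau$, for every class-$j$ edge $e$ at $x$. This proves (c).

For (d), match the color of each marked edge at $x$ with its pack. Over all batches, at most $\nu_P+M\kappa$ colors lie in regular cells with pattern $P$. Match as many of them as possible with distinct packs of pattern $P$. A color matched with $B$ contributes at most $(w(B)-t)^+$ to the left side of (d). At most $M(Q\kappa+J(\sigma T+\kappa))\le\delta n$ colors of positive load are unmatched, and by (c) each of them contributes at most $1$.
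\end{proof}

\section{An Upper Bound on the Loads at a Vertex}\label{sec:load}

This section contains the part of the algorithm that is common to Theorems~\ref{thm:spread} and~\ref{thm:general}. Fix $h\in\{1/2,2/3\}$ and $\rho\in(0,1/100]$, and let $\delta=\rho/20$. Take $\gamma_0$ and $T$ from Theorem~\ref{thm:packs}. From now on, $N$ is sufficiently large in terms of $\rho$. Let $n$ be the largest multiple of $T$ that is at most $(1-\rho)N$, and let $n'=\lfloor(1-\delta)n\rfloor$. Then
\begin{equation}\label{eq:n}
\rho N\le N-n\le N-n'\le2\rho N .
\end{equation}
The first $n$ colors are \emph{main} colors, and the others are \emph{reserved}.

An edge is \emph{big} if its weight exceeds $h$. Let $b_v$ be the number of big edges at $v$. In this section we assume only that all weights are at most $1$, and that $b_v\le N$ and $w(E(v))\le N$ for every $v$. Color the big edges properly with $N$ colors. Those that receive reserved colors keep them. We uncolor the others and call them \emph{main} big edges. The number $d_v$ of main big edges at $v$ satisfies $d_v\le\min\{b_v,n\}$.

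We split every vertex $v$ into two \emph{slots} $v^1$ and $v^2$.

\begin{definition}
A \emph{plan} consists of a set $D$ of \emph{deferred} edges, none of them big, and a packed graph on the slots. The packed graph contains the main big edges and all other edges that are neither big nor deferred. Each end $v$ of an edge is replaced by $v^1$ or $v^2$, and a bundle of parallel edges may be merged into one marked edge. We require that:
\begin{itemize}
\item main big edges are marked and use first slots, and packs in second slots weigh at most $h$;
\item a slot has at most $n$ packs, and at most $n'$ packs if it has an unmarked edge;
\item the unmarked edges between any two vertices have total weight at most $\gamma_0n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lemma:plan}
Given a plan, we can color $E\setminus D$ with $N$ colors so that, at every vertex $v$:
\begin{enumerate}[label=(\roman*)]
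\item every load is at most $1+h+2\delta$;
\item the big edges have distinct colors, and the color of a big edge $e$ has load at most $w_e+h+\delta$;
\item for every $t\ge0$, we have $\sum_{k\le n}(\ell(v,k)-2t-2\delta)^+\le\sum_B(w(B)-t)^++2\delta n$, where $B$ ranges over the packs in both slots of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:packs} to the packed graph, using the main colors. The edges it leaves uncolored are not big, and weigh at most $Y=2\delta n$ in total at each $v$.

We color these edges with reserved colors. Those of weight more than $h/2$ have maximum degree at most $2Y/h$, so they have a proper coloring with $\lceil2Y/h\rceil$ colors. By Lemma~\ref{lemma:konig}, another $\lceil2Y/h\rceil$ colors accommodate the rest with loads at most $h/2+h/2$. In total we use at most $8Y+2=16\delta n+2\le\rho N$ colors, which are available by \eqref{eq:n}.

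So at $v$, a reserved color holds at most one big edge, and other edges of weight at most $h$ in total. The load of a main color is the sum of its loads at $v^1$ and $v^2$. The three statements now follow from (a), (c) and (d) of Theorem~\ref{thm:packs}.
\end{proof}

We insert the deferred edges one at a time, in any order. Let $\epsilon\geq 2\delta$. A color $k$ is \emph{blocked} at $v$ for an edge $e$ if currently $\ell(v,k)+w_e>1+h+\epsilon$. We give $e$ any color that is blocked at neither end. If such a color always exists, the final congestion is at most $1+h+\epsilon$. Since $w(E(u))\le N$, at every vertex $u$ we have
\begin{equation}\label{eq:markov}
\big|\{\text{colors blocked at $u$ for $e$}\}\big|\le\frac N{1+h+\epsilon-w_e}.
\end{equation}
It remains to find plans in which each deferred edge has one end with far fewer blocked colors.

\section{Analyzing the Congestion}\label{sec:ratio}

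Throughout this section we assume $\epsilon\le1$.

\subsection{Congestion $3/2+\epsilon$ for Spread Traffic}

We prove Theorem~\ref{thm:spread}. Set
\[
h=\frac12,\qquad q=\Big\lceil\frac{\epsilon N}4\Big\rceil,\qquad \theta=\frac{\epsilon^2}{64},\qquad \rho=\frac{\epsilon^3}{2560},\qquad \gamma=\frac{\gamma_0}2 .
\]
Then $\theta q\ge10\rho N$ and $\gamma N\le\gamma_0n$.

Split each of the $N$ bins at $v$ into a \emph{head} and a \emph{tail}. If the bin contains a big edge, this edge is the head and the rest is the tail. Otherwise the whole bin is the head and the tail is empty. Every tail weighs less than $1/2$. The $q$ lightest tails at $v$, with ties broken arbitrarily, are the \emph{low} tails of $v$.

\begin{claim}\label{claim:tails}
We can select at least $\theta q-4$ low tails of every vertex so that the union $D$ of all selected tails satisfies $w(D\cap E(v))\le2\theta N$ for every $v$.
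\end{claim}
\begin{proof}
Apply Lemma~\ref{lemma:BF} with one variable of value $\theta$ for every low tail, each forming its own set. Every vertex $v$ has two rows. The first counts the selected tails of $v$, and has value $\theta q$. The second is the weight that selected tails of other vertices have in $E(v)$, and has value at most $\theta N$. Column sums are at most $3/2$. After rounding, $w(D\cap E(v))\le(\theta q+4)/2+\theta N+4\le2\theta N$.
\end{proof}

Defer $D$, and remove its edges from all heads and tails. The main big edges are marked, and the edges that are not big are unmarked. We form the packs at $v$ as follows.
\begin{enumerate}[label=\arabic*)]
\item Put the main big edges in $v^1$.
\item While $v^1$ has fewer than $n'$ packs, add to it a head without a big edge, if one remains.
\item Split each remaining head without a big edge into at most three packs of weight at most $1/2$, and put them in $v^2$. To do so, if the head weighs more than $1/2$, scan its edges and cut just before and just after the edge at which the total first exceeds $1/2$.
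\item Put each unselected tail of $v$ in $v^2$ as a pack.
\end{enumerate}
At most $(N-b_v)-(n'-d_v)\le N-n'\le 2\rho N$ heads reach Step 3. So $v^2$ has at most
\[
6\rho N+N-(\theta q-4)\le N-2\rho N\le n'
\]
packs. Thus we have a plan, and we color $E\setminus D$ by Lemma~\ref{lemma:plan}.

\begin{lemma}
Every $e\in D$ has a color that is blocked at neither end when $e$ is inserted.
\end{lemma}
\begin{proof}
Let $e=uv$ lie in a low tail of $v$. Each of the $N-q$ other tails of $v$ that are not low originally weighs at least $w_e>0$. So the corresponding head is a big edge of weight at most $1-w_e$. By Lemma~\ref{lemma:plan}(ii), these heads have $N-q$ distinct colors, each with load at most $3/2-w_e+\delta$ before the insertions begin.

Such a color is blocked at $v$ only if it has since received weight more than $\epsilon-\delta\ge\epsilon/2$ from $D\cap E(v)$. By Claim~\ref{claim:tails}, this happens for at most $4\theta N/\epsilon=\epsilon N/16$ colors. So at most $q+\epsilon N/16<\epsilon N/2$ colors are blocked at $v$.

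As $w_e\le1/2$, \eqref{eq:markov} shows that at most $N/(1+\epsilon)\le(1-\epsilon/2)N$ colors are blocked at $u$. The two counts sum to less than $N$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:spread}.

\subsection{Congestion $5/3+\epsilon$ for Arbitrary Traffic}

We prove Theorem~\ref{thm:general}. Set $h=2/3$ and $\rho=\epsilon/100$. An edge that is not big has type $1$, $2$, $3$ or $4$ if its weight lies in
\[
\Big(\frac12,\frac23\Big],\qquad\Big(\frac13,\frac12\Big],\qquad\Big(\frac29,\frac13\Big]\qquad\text{or}\qquad\Big(0,\frac29\Big],
\]
respectively. A set of edges is \emph{full} if its weight exceeds $4/9$. If we collect edges of type $3$ alone, or of type $4$ alone, until the set first becomes full, then its weight is at most $2/3$.

As long as there are two parallel edges of type $2$, we replace them by one big edge carrying their total weight. Let $b_v$ count the big edges at $v$ after these replacements. Let $f_v$ and $f'_v$ count the edges of types $1$ and $2$ at $v$, also after the replacements. Then
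\begin{equation}\label{eq:counts}
b_v+\frac{f'_v}2\le N\qquad\text{and}\qquad b_v+f_v+\frac{f'_v}2\le\frac{3N}2 .
\end{equation}
Indeed, the replacements change neither left side. In the original instance, a bin with a big edge has no other edge heavier than $1/3$. Any other bin has at most two such edges, and at most one of them has type $1$. In particular $b_v\le N$, so Section~\ref{sec:load} applies.

Next, for each pair of vertices and each of the types $3$ and $4$, we collect the parallel edges of that type into full \emph{bundles} of weight at most $2/3$, until the remainder is not full. The main big edges, the edges of type $1$ and the bundles are marked. All other edges that are not big are unmarked. The unmarked edges between two vertices weigh at most $1/2+4/9+4/9\le\gamma_0n$.

A slot \emph{has room} if it has fewer than $n'$ packs. A vertex is \emph{closed} if neither of its slots has room. We form the packs as follows.
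\begin{enumerate}[label=\arabic*)]
\item At each $v$, put the main big edges in $v^1$.
\item At each $v$, pair up the edges of type $2$, and add the pairs to $v^1$ as packs while it has room. Make every remaining edge of type $2$ a pack on its own, in a slot with room.
\item At each $v$, make every edge of type $1$ a pack on its own, in a slot with room.
\item Go through the bundles and the unmarked edges of types $3$ and $4$, one at a time. If one of the two ends is closed, defer the edge, or all edges of the bundle. Otherwise do the following at both ends. A bundle becomes a new pack in a slot with room. An unmarked edge joins the pack of unmarked edges of its type that is not yet full; if there is none, it starts a new pack in a slot with room.
\end{enumerate}

\begin{claim}\label{claim:closed}
These steps produce a plan. Every deferred edge weighs at most $1/3$ and has a closed end. A closed vertex has at least $2N-9\rho N$ full packs.
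\end{claim}
\begin{proof}
By \eqref{eq:counts} there are at most $N-b_v$ pairs in Step 2. At most $(N-b_v)-(n'-d_v)\le2\rho N$ of them fail to fit in $v^1$. So at most $4\rho N+1$ edges of type $2$ become packs on their own. By \eqref{eq:counts} again, Steps 1--3 create at most $3N/2+2\rho N+1<2n'$ packs at $v$. Hence a slot with room exists whenever these steps need one.

Only big edges and pairs from Step 2 can weigh more than $2/3$. They lie in first slots and weigh at most $1$. A slot has more than $n'$ packs only if all of them are main big edges. So we have a plan. The statement on deferred edges is immediate from Step 4.

A closed vertex has at least $2n'\ge2N-4\rho N$ packs. The only ones that may not be full are the single edges of type $2$, one pack of type $3$ and one pack of type $4$. These number at most $4\rho N+3\le5\rho N$.
\end{proof}

Color $E\setminus D$ by Lemma~\ref{lemma:plan}.

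\begin{lemma}
Every $e\in D$ has a color that is blocked at neither end when $e$ is inserted.
\end{lemma}
\begin{proof}
Let $e=uv$ with $v$ closed. The packs at $v$ and the set $D\cap E(v)$ are disjoint, and have total weight at most $N$. By Claim~\ref{claim:closed},
\[
\sum_B\Big(w(B)-\frac49\Big)^++w(D\cap E(v))\le N-\frac49(2N-9\rho N)=\frac N9+4\rho N .
\]
Let $\ell_0(k)$ be the load of color $k$ at $v$ before the insertions begin, and let $p(k)$ be the weight it has received since. Lemma~\ref{lemma:plan}(iii) with $t=4/9$ gives
\begin{equation}\label{eq:excess}
\sum_{k\le n}\Big(\Big(\ell_0(k)-\frac89-2\delta\Big)^++p(k)\Big)\le\frac N9+4\rho N+2\delta n\le\frac N9+5\rho N .
\end{equation}
Since $w_e\le1/3$, a blocked color has $\ell_0(k)+p(k)>4/3+\epsilon$. So a blocked main color contributes more than $4/9$ to \eqref{eq:excess}, and at most $N/4+12\rho N$ main colors are blocked at $v$. Counting all reserved colors as well, at most $N/4+14\rho N<(1/4+\epsilon/4)N$ colors are blocked at $v$.

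By \eqref{eq:markov}, at most $N/(4/3+\epsilon)\le(3/4-\epsilon/4)N$ colors are blocked at $u$. The two counts sum to less than $N$.
\end{proof}

Giving the original edges the colors of the edges they were merged into finishes the proof of Theorem~\ref{thm:general}.

\subsection{Approximation Ratios and Tightness}

\begin{proof}[Proof of Corollary~\ref{coro:approx}]
For each $v$, partition $E(v)$ into $N$ bins using the approximation scheme for makespan on identical machines \cite{HS87}, with accuracy $1+\epsilon/4$. Let $L$ be the largest weight of any bin. Every coloring induces such a partition at every vertex, so $L$ is at most $1+\epsilon/4$ times the minimum congestion. Dividing all weights by $L$ makes the instance admissible. Now apply Theorem~\ref{thm:general} or Theorem~\ref{thm:spread} with $\epsilon/4$ in place of $\epsilon$.
\end{proof}

For completeness, we check that the lower bounds apply in the setting of Theorem~\ref{thm:spread}. The proof uses the cross gadget of Ferreira et al.\ \cite{FASDS25}, and is an adaptation of their reduction.

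\begin{lemma}\label{lemma:hard}
For every $N\ge3$, it is NP-hard to distinguish admissible instances on simple graphs with congestion $1$ from those with minimum congestion at least $3/2$. Instances of the second kind exist.
\end{lemma}
\begin{proof}
Deciding whether an $N$-regular simple graph $H$ has a proper edge coloring with $N$ colors is NP-complete \cite{LG83}. For each vertex $x$ of $H$, create a left vertex $I_{x,f}$ for every edge $f\ni x$, and right vertices $O_{x,1},\dots,O_{x,N-1}$. Join all these left vertices to all these right vertices by edges of weight $1$. For each edge $f=xy$ of $H$, create a right vertex $O_f$. Join it to $I_{x,f}$ and $I_{y,f}$ by edges of weight $1/2$, and to $N-1$ new leaves by edges of weight $1$. The instance is simple and admissible.

Suppose the congestion is below $3/2$. Then all loads are at most $1$. In the gadget of $x$, every color appears once at each $O_{x,i}$, so it is missing from the unit edges of exactly one $I_{x,f}$. The edge $I_{x,f}O_f$ must take the color missing at $I_{x,f}$. So the $N$ edges of weight $1/2$ leaving the gadget have distinct colors. The two edges of weight $1/2$ at $O_f$ have the same color. This defines a proper edge coloring of $H$.

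Conversely, let $\psi$ be a proper edge coloring of $H$ with colors in $\mathbb Z_N$. Color $I_{x,f}O_f$ with $\psi(f)$, color $I_{x,f}O_{x,i}$ with $\psi(f)+i$, and give the leaves of $O_f$ the colors other than $\psi(f)$. This has congestion $1$.

Finally, for every $N\geq 3$ there is an $N$-regular simple graph without a perfect matching, and it yields an instance of the second kind.
\end{proof}

\section{Discussions}\label{sec:discuss}

We showed that large Clos networks can route any admissible traffic with congestion $5/3+\epsilon$, and spread traffic with the optimal congestion $3/2+\epsilon$. The main step, Lemma~\ref{lemma:balance}, controls the correlation between marked and unmarked edges only over whole groups. It does so while keeping every marked edge colored.

The natural next question is whether $3/2+\epsilon$ is achievable for arbitrary traffic. Our argument stops short of this because a neighbor that carries a constant fraction of a group cannot be averaged out. We have to bundle its edges instead, and a bundle cannot share a slot with edges from other neighbors. If the second slot had capacity below $2/3$, two edges of weight $1/3$ would no longer fit in it, and a closed vertex could be too lightly loaded for the greedy step.

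A second question concerns small networks. Our $N_0$ is large because the number of patterns, the number of blocks and the number of shifting steps all grow rapidly with $1/\epsilon$. It would be interesting to obtain either of our bounds for every $N$.

\end{document}
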